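\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_{\rm a}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Blow-ups and class field theory for curves\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove ramified geometric class field theory for families of smooth curves, with coefficients in any flat commutative group of finite presentation, and more generally in commutative algebraic group stacks. We also determine which torsors come from a given modulus.
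\end{abstract}

\section{Introduction}

Let $S$ be a scheme and $C$ be a projective smooth curve over $S$ with geometrically connected fibers. Let $\fm$ be a modulus, that is, a relative effective Cartier divisor of $C/S$, and put $U=C\setminus\fm$. Write $\cP_\fm$ for the stack of invertible sheaves on $C$ trivialized along $\fm$. When $\fm\to S$ is surjective, it is a smooth group scheme whose degree zero part is the generalized jacobian. Geometric class field theory compares torsors on $U$ with extensions of $\cP_\fm$ by means of the Abel--Jacobi map $a:U\to\cP_\fm$, $x\mapsto(\cO(x),1)$.

As coefficients we take a strictly commutative Picard stack $\cG$ over $S$ \cite[XVIII 1.4]{SGA4} which is algebraic and locally of finite presentation, with quasi-separated diagonal. If $S$ is not locally noetherian, we assume that $\cG$ is of finite presentation. The automorphism group of the zero object of $\cG$ is denoted by $G$, and $\Hom(\cP_\fm,\cG)$ is the groupoid of additive morphisms. The main example is $\cG=BG$ for a flat commutative group $G$. Then $\cG(U)$ is the groupoid of fppf $G$-torsors on $U$, and additive morphisms are extensions by $G$. One may also take for $\cG$ a commutative group scheme, flat or not, in which case $G=0$.

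\begin{thm}\label{main}
If $S$ is quasi-compact and quasi-separated, the Abel--Jacobi maps induce an equivalence
\[
\varinjlim_N\Hom(\cP_{N\fm},\cG)\xrightarrow{\ \sim\ }\cG(U).
\]
In particular, if $\fm\to S$ is surjective, then $\varinjlim_N\Ext^1(\cP_{N\fm},G)\cong{\rm H}^1_{\rm fppf}(U,G)$ for every flat commutative $S$-group scheme $G$ of finite presentation.
\end{thm}

For finite constant groups over a perfect field, the theory is due to Rosenlicht and Lang, see \cite{Serre}. Takeuchi \cite{Ta} reproved it by blowing up symmetric powers, extending a method of Deligne. Guignard \cite{Gu} treated finite \'etale groups over any base.

More general coefficients appear in Deligne's work on proper curves \cite[XVIII 1.5]{SGA4} and in his letter to Serre \cite[Appendix]{BE}. Cais and Otabe \cite{CO} treated finite group schemes over an algebraically closed field. Recently Yamashiro \cite{Ya} proved Theorem \ref{main} for $\cG=BG$ when $S$ is the spectrum of a field. In families, Contou-Carr\`ere \cite{CC} treated maps to smooth group schemes. Campbell and Hayash \cite{CH} treated constant curves and reflexive group stacks, with an extendability condition on the objects of $\cG(U)$. Theorem \ref{main} has no such condition. For instance, it covers the invertible sheaves on $\bA^1_S$ which do not come from $S$. This agrees with Gabber's examples of non-trivial extensions of $\Ga$ by $\Gm$ over non-seminormal bases, see \cite{RR}.

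Our second theorem works with a fixed modulus. Let $C^{(d)}$ be the $d$th symmetric power of $C$. Let $Y_d=Y_d(\fm)$ be the $S$-scheme of triples
\[
(D,D',\psi),\qquad D,D'\in C^{(d)},\qquad \psi:\cO(D)|_\fm\xrightarrow{\sim}\cO(D')|_\fm,\quad\psi(1)=1.
\]
It has two projections $p_1,p_2$ to $C^{(d)}$ and a diagonal section $\delta$, and it contains $Y_d^\circ=U^{(d)}\times U^{(d)}$ as an open subscheme. The scheme $Y_1$ is an open part of the blow-up of $C\times C$ along the diagonal copy of $\fm$ (Lemma \ref{Y}). It is the relative form of the dilatation used by Abbes and T.~Saito to measure ramification \cite{AS,Sa}.

An object $P\in\cG(U)$ has symmetric powers $P^{(d)}\in\cG(U^{(d)})$ (Proposition \ref{sym}). Put $\partial P=p_1^*P^{(d)}-p_2^*P^{(d)}\in\cG(Y_d^\circ)$. A {\it model} of $\partial P$ on an open subscheme of $Y_d$ containing $Y_d^\circ$ is an object $F$ on that subscheme with an isomorphism $F|_{Y_d^\circ}\cong\partial P$. It is {\it normalized} if the obvious trivialization of $\delta^*\partial P$ extends to $\delta^*F$. An {\it $\fm$-structure} on $P$ is a normalized model $F$ on $Y_1$ with the following property:
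\begin{equation}\label{S}
\text{the model $F+\partial P$ on $Y_1\times Y_1^\circ$ is the pull back of a model on $Y_2$.}
\end{equation}
Here $Y_1\times Y_1^\circ\to Y_2$ is given by addition of divisors.

\begin{thm}\label{main2}
The groupoid $\Hom(\cP_\fm,\cG)$ is equivalent, through $a^*$, to the groupoid of objects of $\cG(U)$ equipped with an $\fm$-structure.
\end{thm}

In many cases the structure can be replaced by a condition on $Y_1$ alone.

\begin{thm}\label{main3}
For $P\in\cG(U)$, consider the following conditions.
\begin{itemize}
\item[{\rm(A)}] $P\cong a^*Q$ for some $Q\in\Hom(\cP_\fm,\cG)$.
\item[{\rm(B)}] The object $p_1^*P-p_2^*P$ on $U\times U$ extends to $Y_1$.
\end{itemize}
Then {\rm(A)} implies {\rm(B)}, and the converse holds as follows.

1. Assume that $G$ is unramified over $S$, or that $S$ is reduced and $G$ is finite. Then {\rm(B)} implies {\rm(A)}, and $a^*:\Hom(\cP_\fm,\cG)\to\cG(U)$ is fully faithful.

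2. If $S$ is the spectrum of a field, then {\rm(B)} implies {\rm(A)} for every $\cG$.

3. If $\fm=\sum n_ix_i$ for disjoint sections $x_i$, then {\rm(B)} implies {\rm(A)} \'etale locally on $S$, for every $\cG$.
\end{thm}

For a finite constant group over a perfect field, (B) expresses the inequalities ${\rm Sw}_x\le n_x-1$ of \cite[Theorem 1.2]{Ta}. Thus part 1 extends that theorem to all finite flat commutative groups over all reduced bases. Over a perfect field, R\"ulling and S.~Saito \cite{RS} showed that (B) characterizes the modulus for reciprocity sheaves, which include smooth groups and torsors under finite groups. Another description of the modulus for local-local groups is given in \cite{CO}.

Example \ref{ex} shows that reducedness cannot be dropped from part 1 and that (\ref{S}) cannot be dropped from Theorem \ref{main2}. We do not know whether (B) always implies (A) locally on $S$. The case left open is the one where points of $\fm$ collide and part 1 does not apply. Theorems \ref{main} and \ref{main2} have no such restriction.

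Like the proofs in \cite{Ta} and \cite{Gu}, ours follows Deligne in descending $P^{(d)}$ along $U^{(d)}\to\cP_\fm$. Swan conductors are not available here. Instead, we compactify $U^{(d)}\times_{\cP_\fm}U^{(d)}$ to a projective space bundle. A model on $Y_1$ extends $\partial P$ to this bundle outside codimension two, and transport along lines gives the descent datum. Condition (\ref{S}) ensures that transport around a triangle is trivial. For a large modulus, the needed extensions are produced by patching on a blow-up of $C^{(2)}$.

We use the following conventions. Products are taken over $S$. The law of $\cG$ is written additively, and $E(x)$ is the pull back of an object $E$ by a scheme-valued point $x$. An object on a $B$-scheme is {\it constant} if it comes from $B$. In Sections \ref{pre} and \ref{gen} the scheme $S$ is noetherian.

\section{Preliminaries}\label{pre}

In this section we prove the rigidity and descent properties of $\cG$ which are needed later. An open subscheme of a flat $S$-scheme is {\it $S$-dense} if it is schematically dense in every fiber. A {\it test ring} is an artinian local ring with algebraically closed residue field. A quasi-separated group algebraic space locally of finite type over a field is a separated scheme \cite[Tags 08BH, 0B8F]{St}. Hence $G$ is a separated scheme over any artinian base.

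\begin{lm}\label{dense}
Let $X$ be an $S$-scheme of finite type.

1. Let $Z\to X$ be a monomorphism of algebraic spaces, locally of finite type, and let $x\in X$. If every point of $X$ with values in a test ring and centered at $x$ factors through $Z$, then $Z\to X$ is an isomorphism over a neighborhood of $x$.

2. Assume that $X$ is flat, and let $X^\circ\subset X$ be $S$-dense. Then $\cG(X)\to\cG(X^\circ)$ is faithful. Consequently, an isomorphism over $X^\circ$ between two objects of $\cG(X)$ extends to $X$ if it does so fppf locally on $X$.
\end{lm}
\begin{proof}
1. The space $Z$ is a scheme. Each artinian quotient of $\cO_{X,x}$ has a faithfully flat extension which is a test ring, so $Z\to X$ is an isomorphism over these quotients. By the local criterion of flatness it is \'etale at the point above $x$. An \'etale monomorphism is an open immersion.

2. Let $g\in G(X)$ vanish on $X^\circ$. Over an artinian quotient of a local ring of $S$, the group $G$ is separated and $X^\circ$ is schematically dense, so $g$ vanishes. Apply 1 to $g^{-1}(0)\to X$.
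\end{proof}

\begin{lm}\label{lift}
Let $X_0\subset X$ be a closed subscheme of a noetherian $S$-scheme, defined by a nilpotent ideal $\mathcal{J}$. Assume that ${\rm H}^1(X_0,\cO)=0$ and that each $\mathcal{J}^i/\mathcal{J}^{i+1}$ is a direct summand of a finite free $\cO_{X_0}$-module. Let $W\to\cG$ be smooth with $W$ affine, and let $E\in\cG(X)$. Then every lift $w:X_0\to W$ of $E|_{X_0}$ extends to a lift $X\to W$ of $E$. In particular, if $w$ exists, $E$ comes from $\Spec\Gamma(X,\cO)$.
\end{lm}
\begin{proof}
The successive obstructions lie in ${\rm H}^1(X_0,w^*T_{W/\cG}\otimes\mathcal{J}^i/\mathcal{J}^{i+1})$. These groups vanish, since the vector bundle $T_{W/\cG}$ on the affine scheme $W$ is a direct summand of a free one.
\end{proof}

\begin{lm}\label{rigid}
Let $B$ be a noetherian $S$-scheme.

1. The functor $\cG(B)\to\cG(\bP^r_B)$ is fully faithful.

2. If $B$ is the spectrum of a test ring, an object on $\bP^r_B$ which is constant on the closed fiber is constant.

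3. For $E\in\cG(\bP^1_B)$, the subfunctor of $B$ on which $E$ is constant is an open subscheme. It is also closed if $B$ is of finite type over a geometric point of $S$.
\end{lm}
\begin{proof}
1. Since $\bP^r_B$ has a section, it suffices to show that every map $\bP^r_B\to G$ is constant. By Lemma \ref{dense}.1 we may work over a test ring. On the closed fiber the map is constant by Chevalley's structure theorem. Hence it factors through an affine open subscheme of $G_B$, and is constant.

2. This is a case of Lemma \ref{lift}.

3. The Weil restriction of a quasi-separated algebraic space locally of finite presentation, along a proper flat morphism of finite presentation, is an algebraic space locally of finite presentation \cite[Theorem 1.3]{HR}. So the isomorphisms from $E$ to the constant object $E(0)$ which are the identity at $0$ form an algebraic space $B'$ locally of finite type over $B$. By 1, $B'$ is the subfunctor in question. It is open by 2 and Lemma \ref{dense}.1.

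In the last assertion, fix a closed point $b$. The closed points $b'$ for which $E_{b'}-E_b$ is constant form an open set, by what we have just proved. These open sets partition the closed points of $B$, so each of them is closed.
\end{proof}

An {\it additive object} on a commutative semigroup $M$ is an object $E\in\cG(M)$ with an isomorphism $E(x)+E(y)\cong E(x+y)$ on $M\times M$, compatible with the associativity and commutativity constraints. The next construction extends Deligne's trace of torsors \cite[XVII 6.3]{SGA4}.

\begin{pr}\label{sym}
Restriction to degree one is an equivalence from the additive objects on $\coprod_{d\ge1}U^{(d)}$ to $\cG(U)$. We denote the inverse by $P\mapsto(P^{(d)})_d$.
\end{pr}
\begin{proof}
The map $\pi:U^d\to U^{(d)}$ is finite flat, and is an $\mathfrak{S}_d$-torsor over an $S$-dense open subscheme. The inverse images of this subscheme in the fiber powers of $\pi$ are $S$-dense. By Lemma \ref{dense}.2, $\pi^*$ is therefore fully faithful as a functor to $\mathfrak{S}_d$-equivariant objects. The same holds for products of such maps. So it is enough to descend the equivariant object $\sum_iP(x_i)$ to an object $P^{(d)}$. For this we need an isomorphism
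\begin{equation}\label{perm}
\textstyle\sum_iP(y_i)\cong\sum_iP(x_i)\quad\text{on }U^d\times_{U^{(d)}}U^d
\end{equation}
which is the permutation isomorphism on the graph of each element of $\mathfrak{S}_d$. The cocycle condition then follows from Lemma \ref{dense}.2.

We use induction on $d$. Let $\Gamma\subset U\times U^d$ be the sum of the divisors $\Gamma_i=\{y=x_i\}$. Over $\Gamma$, the divisor $D'=\sum x_i-y$ is effective of degree $d-1$. Let $I\to\Gamma$ be the algebraic space of isomorphisms
\[
\textstyle P(y)+P^{(d-1)}(D')\cong\sum_iP(x_i).
\]
On $\Gamma_i$ we have $D'=\sum_{j\ne i}x_j$, which gives a section $s_i$ of $I$. On $\Gamma_i\cap\Gamma_j$, the sections $s_i$ and $s_j$ differ by the exchange of the two equal summands $P(x_i)$ and $P(x_j)$. This is the identity by strict commutativity.

\'Etale locally the $\Gamma_i$ are coordinate hyperplanes, so $\cO_\Gamma$ is the equalizer of $\prod\cO_{\Gamma_i}\rightrightarrows\prod\cO_{\Gamma_i\cap\Gamma_j}$. Over a strict localization of $\Gamma$, all the $s_i$ factor through one strict localization of $I$, which is affine. Hence the $s_i$ glue uniquely to a section over $\Gamma$. Its pull back by $y=y_1$ is (\ref{perm}).
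\end{proof}

The following lemma is formal; compare \cite[Section 2]{Gu}.

\begin{lm}\label{large}
Let $M$ be $\coprod_{d\ge1}U^{(d)}$ or $\cP_\fm$, and let $d_0\ge1$. Restriction to the part of degree $\ge d_0$ is an equivalence on additive objects.
\end{lm}
\begin{proof}
Let $E$ be given in degrees $\ge d_0$. For a point $x$ of $M$, choose locally a point $y$ of large degree and put $E(x)=E(x+y)-E(y)$. Two choices $y,y'$ are compared by
\[
E(x+y)+E(y')\cong E(x+y+y')\cong E(x+y')+E(y).
\]
These comparisons are transitive, as one sees by mapping to $E(x+y+y'+y'')$. Thus the definition glues. Additivity is obtained by using $y_1+y_2$ for $x_1+x_2$. An additive isomorphism extends uniquely by the same formula.
\end{proof}

The last lemma is a form of Milnor--Ferrand patching \cite{Fe}. In it we allow non-noetherian schemes.

\begin{lm}\label{patch}
Let $Y\to\Delta$ be a flat separated morphism of $S$-schemes with a section, through which we regard $\Delta$ as a subscheme of $Y$. Let $Z\subset\Delta$ be an effective Cartier divisor such that $Y\times_\Delta Z=Z$. Then restriction is an equivalence from the objects of $\cG(Y)$ trivialized on $\Delta$ to the objects of $\cG(Y\setminus Z)$ trivialized on $\Delta\setminus Z$.
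\end{lm}
\begin{proof}
Let $\mathcal{X}$ be an algebraic stack locally of finite presentation over $Y$, with quasi-separated diagonal. We claim that sections of $\mathcal{X}$ over $Y\setminus Z$ and over $\Delta$, identified over $\Delta\setminus Z$, come \'etale locally from a section over $Y$. Applied to the equalizer of two isomorphisms, the claim gives faithfulness. Applied next to a space of isomorphisms, it gives fullness. Applied finally to $\cG$, it gives essential surjectivity.

To prove the claim, let $A$ and $A_0$ be the strict localizations of $Y$ and $\Delta$ at a point of $Z$, and let $e\in A_0$ be an equation of $Z$. Then $A=A_0\oplus I$, where $I$ is flat over $A_0$ and $I/eI=0$. So $e$ is bijective on $I$, and
\begin{equation}\label{milnor}
A=A_0\times_{A_0[1/e]}A[1/e].
\end{equation}
The pair $(A,I)$ is henselian. This property depends only on the non-unital ring $I$ \cite[Tag 09XI]{St}, so $(A[1/e],I)$ is henselian too.

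Lift the $A_0$-section to an affine scheme $W$ smooth over $\mathcal{X}_A$. The lifts of the $A[1/e]$-section to $W$ form a smooth quasi-separated algebraic space over $A[1/e]$, with a given point modulo $I$. Points of such a space lift along henselian pairs \cite[Proposition 6.1.1(a)]{Ce}. We obtain compatible points of $W$ over $A_0$ and $A[1/e]$, and they glue by (\ref{milnor}).
\end{proof}

\section{Generalized jacobians and blow-ups of self-products}\label{gen}

In this section we study the schemes $Y_d$ and the models on them. Addition of divisors gives maps $Y_d\times Y_e\to Y_{d+e}$. They are compatible with the maps
\[
\nu:Y_d\to\cP_\fm,\qquad(D,D',\psi)\mapsto\cO(D-D')\text{ trivialized by }\psi.
\]

\begin{lm}\label{Y}
1. The scheme $Y_d$ is affine over $C^{(d)}\times C^{(d)}$. Each $p_i$ is smooth, and $p_i^{-1}(U^{(d)})=Y_d^\circ$. In particular $Y_d^\circ$ is $S$-dense.

2. In the blow-up of $C\times C$ along the diagonal copy of $\fm$, consider the open subscheme where the pull backs of $\fm\times C$ and $C\times\fm$ both equal the exceptional divisor. It is isomorphic to $Y_1$.
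\end{lm}
\begin{proof}
1. The scheme $Y_d$ is closed in a torsor over $C^{(d)}\times C^{(d)}$ under the Weil restriction of $\Gm$ from $\fm$. The existence of $\psi$ implies $D\cap\fm=D'\cap\fm$. It remains to check that $p_1$ lifts points along a surjection of artinian local rings. Choose equations $q,q'$ of $D,D'$ in the semi-local ring of the curve along $D\cup D'\cup\fm$. Then $\psi$ is a unit $u$ on $\fm$ with $q'=uq$ on $\fm$. Given a lift $\tilde q$, choose a lift $\tilde u$, and then a lift of $q'$ whose restriction to $\fm$ is $\tilde u\tilde q$.

2. Both schemes are examples of maps $(x,y):T\to C\times C$ for which $x^*\fm$ and $y^*\fm$ are Cartier divisors. For such $T$, the graphs of $x$ and $y$ cut out Cartier divisors on $\fm_T$. So $\psi$ is unique, and it exists exactly when these two divisors coincide. This means that $x^*\fm$ and $y^*\fm$ both equal the inverse image of the diagonal copy of $\fm$. The other scheme has the same universal property.
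\end{proof}

By Lemma \ref{dense}.2, an isomorphism of models is unique if it exists, and its existence is an fppf local question. We therefore treat isomorphic models as equal.

Let $Y_d^\flat\subset Y_d$ be the open subscheme where each of $D,D'$ has at most one point, counted with multiplicity, on the support of $\fm$ in every geometric fiber.

\begin{lm}\label{Fd}
Let $F$ be a normalized model of $\partial P$ on $Y_1$. For $d\ge2$ there is a unique model $F_d$ on $Y_d^\flat$ whose pull back to $Y_1\times Y_{d-1}^\circ$ is $F+\partial P$. It is normalized, and the pull back of $F_{d+e}$ to $Y_d^\flat\times Y_e^\circ$ is $F_d+\partial P$.
\end{lm}
\begin{proof}
The map $\sigma:Y_1\times Y_{d-1}^\circ\to Y_d^\flat$ is a base change of the addition map $(C\times U^{(d-1)})^2\to(C^{(d)})^2$. It is flat and surjective, which gives uniqueness and the last two assertions. Let $O$ be the open subscheme of the source where, in both sums, the two summands are disjoint. Then $\sigma|_O$ is \'etale and is an isomorphism over the reduced complement of $Y_d^\circ$. So $(F+\partial P)|_O$ and $\partial P$ glue. The result has the required pull back, since $O$ and $Y_1^\circ\times Y_{d-1}^\circ$ cover the source of $\sigma$.
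\end{proof}

Until the end of the proof of Theorem \ref{triv}, assume that $S$ is connected and that $C$ has a section. Let $g$ be the genus, and let
\[
d\ge d_0:=2g+2+\deg\fm.
\]
Then $U^{(d)}\to\cP_\fm^d$ is smooth and surjective with geometrically irreducible fibers. Indeed, its fiber over $\cL$ consists of the non-zero sections of $\cL$ with prescribed restriction to $\fm$. Using $\nu$ and the zero section of $\cP_\fm$, put
\[
X_d=Y_d^\flat\times_{\cP_\fm}S,\qquad R_d=Y_d^\circ\times_{\cP_\fm}S=U^{(d)}\times_{\cP_\fm}U^{(d)}.
\]
A point of $X_d$ is a pair $(D,D')$ with an isomorphism $\cO(D)\cong\cO(D')$ which preserves $1$ on $\fm$, subject to the condition defining $Y_d^\flat$.

Let $J$ be the degree $d$ part of the Picard scheme of $C$, and let $\mathcal{W}$ be the direct image on $J$ of a universal invertible sheaf. Define a vector bundle
\[
\mathcal{E}=\{(s,s')\in\mathcal{W}\oplus\mathcal{W}\mid s|_\fm=s'|_\fm\}.
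\]
Taking the divisors of $s$ and $s'$ identifies $X_d$ with an open subscheme of the bundle $\bP(\mathcal{E})$ of lines in $\mathcal{E}$. The diagonal $C^{(d)}=\bP(\mathcal{W})$ is a linear subbundle of $\bP(\mathcal{E})$. Put $X_d^\delta=X_d\cap\bP(\mathcal{W})$. We also write $F_d$ for the pull back of $F_d$ to $X_d$. It is trivialized on $X_d^\delta$.

In a geometric fiber of $\bP(\mathcal{W})$, the divisors with at least $r$ points on the support of $\fm$ form a finite union of linear subspaces. For $r\le3$ these have codimension $r$, by the Riemann--Roch theorem. Both projections $\mathcal{E}\to\mathcal{W}$ are surjective. Hence the complements of $X_d$ in $\bP(\mathcal{E})$ and of $X_d^\delta$ in $\bP(\mathcal{W})$ have codimension at least two in each fiber.

Let $\Lambda\subset X_d\times_JX_d$ be the open subscheme of pairs of distinct points which span a line contained in $X_d$. For each geometric point $x$ of $X_d$, a general $y$ in the same fiber satisfies $(x,y)\in\Lambda$. The same is true inside $X_d^\delta$.

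\begin{lm}\label{line}
1. For a noetherian $J$-scheme $B$, we have $G(X_d\times_JB)=G(B)=G(X_d^\delta\times_JB)$. In particular, the trivialization of $F_d$ on $X_d^\delta$ has at most one extension to $X_d$.

2. The object $F_d$ is constant on every family of lines contained in $X_d$.
\end{lm}
\begin{proof}
1. Let $h:X_d\times_JB\to G$. By Lemma \ref{rigid}.1, we have $h(x)=h(y)$ on $\Lambda\times_JB$. By Lemma \ref{dense}.2 this holds for all pairs $(x,y)$, so $h$ descends to $B$. The proof for $X_d^\delta$ is the same.

2. A geometric fiber of $\Lambda\to J$ is connected. It contains pairs which span a line in $X_d^\delta$, where $F_d$ is trivial. Apply Lemma \ref{rigid}.3.
\end{proof}

Let $Z\subset C^{(2)}$ be the closed set of divisors supported on $\fm$, and let $\Delta_k$ be the $k$th infinitesimal neighborhood of the diagonal $\Delta_0=C^{(2)}$ in $Y_2$. We consider a condition on $F$ and a condition on $G$.
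\begin{itemize}
\item[(F)] For every $k$, the object $F_2|_{\Delta_k\setminus Z}$ extends to $\Delta_k$ in such a way that its trivialization on $\Delta_0\setminus Z$ extends to $\Delta_0$.
\item[(R)] We have $G(X)=G(B)$ whenever $B$ is smooth over $S$ and $X\to B$ is smooth and surjective with geometrically irreducible fibers.
\end{itemize}

\begin{thm}\label{triv}
If {\rm(F)} or {\rm(R)} holds, the trivialization of $F_d$ on $X_d^\delta$ extends to a trivialization $\tau_d$ on $X_d$.
\end{thm}
\begin{proof}
By Lemmas \ref{line}.2 and \ref{rigid}.1, transport along lines defines an isomorphism $t_{xy}:F_d(x)\to F_d(y)$ on $\Lambda$. Let $\Lambda_3$ be the scheme of triples $(x,y,z)$ all of whose pairs lie in $\Lambda$. It is smooth over $J$ with geometrically irreducible fibers. We first show that
\[
c=t_{zx}t_{yz}t_{xy}\in G(\Lambda_3)
\]
is zero. Under (R), the element $c$ comes from $J$. It vanishes on collinear triples, which form a smooth cover of $J$. So $c=0$.

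Assume (F). Over any point of $J$, take the generic triple in $X_d^\delta$. By Lemma \ref{dense}, it suffices to show that $c$ vanishes on each point $\Spec A\to\Lambda_3$ centered at this triple, where $A$ is a test ring. The three $A$-points span a plane $\Pi\cong\bP^2_A$ in $\bP(\mathcal{E})_A$, whose closed fiber $\Pi_0$ is a general plane in $\bP(\mathcal{W})$. Hence the set $\Sigma$ of points of $\Pi$ outside $X_d$ is finite. At each point of $\Sigma$, the divisor $D=D'$ has exactly two points on the support of $\fm$.

Let $T$ be the henselization of $\Pi$ at a point of $\Sigma$. Over $T$ we can write $D=D_0+D_1$ and $D'=D_0'+D_1'$, where $D_0,D_0'$ have degree two and $D_1,D_1'$ lie in $U$. This lifts $T\to Y_d$ to $Y_2\times Y_{d-2}^\circ$. The first component sends $T\times_\Pi\Pi_0$ into the diagonal, so it factors through some $\Delta_k$. Away from the closed point of $T$, Lemma \ref{Fd} gives
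\[
F_d(D,D')=F_2(D_0,D_0')+\partial P(D_1,D_1').
\]
By (F), this object extends to $T$, together with its trivialization over $\Pi_0$. Spreading out to \'etale neighborhoods and gluing, we extend $F_d|_{\Pi\setminus\Sigma}$ to an object on $\Pi$ which is trivial on $\Pi_0$. This object is constant by Lemma \ref{rigid}.2. The three sides of our triangle lie in $\Pi\setminus\Sigma$, so $c=0$ on $\Spec A$.

Now for any $(x,y)\in X_d\times_JX_d$, choose smooth locally a point $z$ with $(x,z),(z,y)\in\Lambda$, and consider $t_{zy}t_{xz}$. Since $c=0$, it is independent of $z$ and satisfies the cocycle condition on $J$-dense open subschemes of the relevant parameter spaces. By Lemma \ref{dense}.2 both properties hold everywhere. Thus $F_d$ descends to $J$. Its trivialization on $X_d^\delta$ descends to $J$ as well, by Lemma \ref{line}.1.
\end{proof}

Next we let the modulus grow. The transition maps $Y_r((N+1)\fm)\to Y_r(N\fm)$ are affine. Pull back by them preserves normalized models and commutes with $F\mapsto F_d$.

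\begin{pr}\label{limit}
Let $P\in\cG(U)$.

1. For some $N$ there is a normalized model of $\partial P$ on $Y_1(N\fm)$. Any two become equal after increasing $N$.

2. After increasing $N$, such a model satisfies {\rm(F)} \'etale locally on $S$.
\end{pr}
\begin{proof}
The scheme $Y_r(\infty)=\varprojlim_NY_r(N\fm)$ is flat over $C^{(r)}$ through $p_1$. We claim that
\begin{equation}\label{contract}
Y_r(\infty)\times_{C^{(r)}}T=T\quad\text{for every $D:T\to C^{(r)}$ with $D\subset r\fm_T$.}
\end{equation}
Indeed, let $(D,D',\psi)$ be a point of $Y_r((N+r)\fm)$ with $D\subset r\fm$. Then $D=D'\cap(N+r)\fm\subset D'$, so $D=D'$. The unit $\psi$ satisfies $(\psi-1)q=0$ on $(N+r)\fm$, where $q$ is a local equation of $D$. Since $q$ divides an equation of $r\fm$, we get $\psi=1$ on $N\fm$. This proves (\ref{contract}).

1. By (\ref{contract}), Lemma \ref{patch} applies to $Y_1(\infty)\to C$ and the divisor $\fm$. So there is exactly one normalized model on $Y_1(\infty)$. The assertion follows because $\cG$ is locally of finite presentation.

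2. Passing to the members of a finite \'etale-local covering family, we may assume that $S$ is affine, that the zero section of $\cG$ lifts to an affine scheme $W$ smooth over $\cG$, and that $\fm$ has an equation $f$ on an affine open subscheme $C'\supset\fm$. On $\Delta=C'^{(2)}$, let $e_1$ and $e_2$ be the trace and the norm of $f$ on the universal divisor. Their common zero set is $Z$, which is finite over $S$. Hence they form a regular sequence along $Z$. We blow up their ideal and obtain
\[
\tilde\Delta=\{e_1v=e_2u\}\subset\Delta\times\bP^1,
\]
with exceptional divisor $\tilde Z$. The resolution of $\cO_{\tilde\Delta}$ by $\cO(-1)\to\cO$ gives
\begin{equation}\label{acyclic}
\Gamma(\tilde\Delta,\cO)=\Gamma(\Delta,\cO),\qquad{\rm H}^1(\tilde\Delta,\cO)=0.
\end{equation}

Put $\tilde Y_N=Y_2(N\fm)\times_{C^{(2)}}\tilde\Delta$, allowing $N=\infty$. For $N\ge2$, the equality $D\cap N\fm=D'\cap N\fm$ shows that the part of $\tilde Y_N$ over $\tilde\Delta\setminus\tilde Z$ maps into $Y_2^\flat$. So $F_2$ is defined on this part. Over $\tilde Z$ we have $D\subset2\fm$ by the Cayley--Hamilton theorem. By (\ref{contract}) and Lemma \ref{patch}, the object $F_2$ extends to an object $\tilde F$ on $\tilde Y_\infty$, and its trivialization extends to $\tilde\Delta$. These data descend to $\tilde Y_N$ for some finite $N$, which we now fix.

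Restrict $\Delta_k$ to $\Delta$; this is harmless since $Z\subset\Delta$. As $p_1$ is smooth, $\Delta_k$ is finite over $\Delta$, and the graded pieces of the filtration by powers of the ideal of $\Delta$ are locally free. By (\ref{acyclic}) and Lemma \ref{lift}, the constant lift $\tilde\Delta\to S\to W$ extends to a lift $\Delta_k\times_\Delta\tilde\Delta\to W$ of $\tilde F$. By (\ref{acyclic}) again, it factors through a map $\Delta_k\to W$ which is the constant lift on $\Delta$. This gives (F). The integer $N$ does not depend on $k$.
\end{proof}

\section{Proofs}\label{pro}

In this section we deduce the three theorems of the introduction and give some examples.

We first reduce to a noetherian base. The groupoids in the theorems form stacks for the \'etale topology of $S$; for the inductive limit, one uses finite coverings. So we may assume that $S$ is affine and that $U$ has a section. Then $\cP_\fm=\bZ\times\cP_\fm^0$ and $\Hom(\cP_\fm,\cG)=\cG(S)\times\Hom(\cP_\fm^0,\cG)$. Since $\cP_\fm^0$ is of finite presentation, all our groupoids commute with filtered limits of affine bases. If $S$ is not noetherian, then $\cG$ is of finite presentation, and the data and hypotheses descend to a finitely generated subring. From now on $S$ is noetherian.

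For $Q\in\Hom(\cP_\fm,\cG)$ and $P=a^*Q$, Proposition \ref{sym} identifies $P^{(d)}$ with the pull back of $Q$ to $U^{(d)}$. Hence $\nu^*Q$ is a normalized model of $\partial P$ on each $Y_d$. If $F$ is this model for $d=1$, then $F_d=\nu^*Q|_{Y_d^\flat}$. In particular $F$ is an $\fm$-structure. Put $\Phi(Q)=(P,F)$.

\begin{pr}\label{key}
The functor $\Phi$, from $\Hom(\cP_\fm,\cG)$ to the pairs $(P,F)$ where $F$ is a normalized model of $\partial P$ on $Y_1$, is fully faithful. A pair lies in its essential image if {\rm(F)} or {\rm(R)} holds \'etale locally on $S$.
\end{pr}
\begin{proof}
The first assertion is \'etale local on $S$, and so is the second once the first is known. We may thus assume that $S$ is connected and that $C$ has a section. All degrees below are at least $d_0$.

Let $(P,F)=\Phi(Q)$. The map $\nu$ is trivialized on $X_d$, and hence so is $F_d=\nu^*Q$. This trivialization extends the one on $X_d^\delta$, so it is determined by $(P,F)$, by Lemma \ref{line}.1. Its restriction to $R_d$ is the descent datum of $P^{(d)}$ along $U^{(d)}\to\cP_\fm^d$. Therefore an isomorphism $\Phi(Q)\cong\Phi(Q')$ induces additive isomorphisms $P^{(d)}\cong P'^{(d)}$ which respect the descent data. Full faithfulness follows from Lemma \ref{large}.

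Now suppose that $(P,F)$ is given and that (F) or (R) holds. For a point $x=(D,D')$ of the groupoid $R_d$, Theorem \ref{triv} gives an isomorphism
\[
\tau_d(x):P^{(d)}(D)\to P^{(d)}(D').
\]
It is the identity at the unit $1_D$. We claim that
\begin{equation}\label{add}
\tau_{d+e}(x+x')=\tau_d(x)+\tau_e(x')\quad\text{on }R_d\times R_e.
\end{equation}
The two sides differ by an element $b\in G(R_d\times R_e)$. By Lemma \ref{Fd}, $b$ extends to $X_d\times R_e$. By Lemma \ref{line}.1, it does not change when $x$ is replaced by $1_D$, which has the same image in $J$. Likewise $x'$ may be replaced by a unit. Hence $b=0$.

For composable points $x=(D,D')$ and $x'=(D',D'')$ of $R_d$, we have
\[
x+x'=(x'\circ x)+1_{D'}\quad\text{in }R_{2d}.
\]
Indeed, $x$ and $x'$ are given by meromorphic functions, and both sides are given by their product. By (\ref{add}) and strict commutativity, it follows that $\tau_d(x'\circ x)=\tau_d(x')\circ\tau_d(x)$. Thus $\tau_d$ is a descent datum, and $P^{(d)}$ descends to $\cP_\fm^d$. The additive structure descends by (\ref{add}). Lemma \ref{large} gives $Q\in\Hom(\cP_\fm,\cG)$ with $a^*Q\cong P$ and with descent data $\tau_d$.

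It remains to see that $F=\nu^*Q$ on $Y_1$. On $X_{d+1}$, both $F_{d+1}$ and $\nu^*Q$ are trivialized, and the trivializations agree on $R_{d+1}$. So the identification of these two objects over $R_{d+1}$ extends to $X_{d+1}$. Pull it back to
\[
T=(Y_1\times Y_d^\circ)\times_{\cP_\fm}S
\]
and subtract the summand $\partial P$ coming from $Y_d^\circ$. We find that the models $F$ and $\nu^*Q$ become equal on $T$. The map $\nu:Y_d^\circ\to\cP_\fm^0$ is smooth and surjective, and hence so is $T\to Y_1$. Lemma \ref{dense}.2 concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{key}, it suffices to show that an $\fm$-structure $F$ satisfies (F). By (\ref{S}) and Lemma \ref{Fd}, $F_2$ extends to an object $F'$ on $Y_2$. Since $F_2$ is normalized, $F'-p_1^*\delta^*F'$ is another extension of $F_2$, and it is normalized. Restrict it to $\Delta_k$.
\end{proof}

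\begin{proof}[Proof of Theorem \ref{main}]
The functor is fully faithful by Proposition \ref{limit}.1 and the first assertion of Proposition \ref{key}. It is essentially surjective by Proposition \ref{limit}.2 and the second assertion of Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The object $\nu^*Q$ shows that (A) implies (B). If (B) holds and $F'$ is an extension, then $F=F'-p_1^*\delta^*F'$ is a normalized model.

1. We check (R). For $h\in G(X)$, consider the locus $h(x)=h(y)$ in $X\times_BX$. If $G$ is unramified, this locus is open and contains the diagonal. So it is $B$-dense, and it is everything by Lemma \ref{dense}.2. If $G$ is finite, the locus is closed, and it contains all points because $h$ is constant on geometric fibers. It is everything if $S$ is reduced, because $X\times_BX$ is then reduced. In both cases $h$ descends to $B$.

Proposition \ref{key} now gives (A). Moreover $G(R_d)=G(U^{(d)})$ by (R). So the compatibility of an isomorphism $P^{(d)}\cong P'^{(d)}$ with descent data can be checked on the diagonal, where it is automatic. With Lemma \ref{large}, this shows that $a^*$ is fully faithful.

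\medskip
For 2 and 3 we may assume that $\fm\to S$ is surjective, since for $\fm=0$ condition (A) always holds by Theorem \ref{main}. By the same theorem, $P$ comes from some $Q\in\Hom(\cP_{N\fm},\cG)$ with $N\ge2$. There is an exact sequence
\[
0\to K_N\to\cP_{N\fm}\to\cP_\fm\to0,
\]
where $K_N$ is the group of units on $N\fm$ which are $1$ on $\fm$. It is enough to show that $Q|_{K_N}$ becomes trivial as an additive object after increasing $N$. We use three facts.

(i) Let $W_M=(1+t\cO_S[t])/(t^M)$ be the generalized jacobian of $(\bP^1,M\infty)$. By Theorem \ref{main}, $\varinjlim_M\Hom(W_M,\cG)$ is the groupoid of objects of $\cG(\bA^1)$ trivialized at $0$. In particular, an additive object on the pro-group $W_\infty=(W_M)_M$ is trivial if its pull back to $\bA^1$ is trivial.

(ii) Over a $\bZ_{(p)}$-algebra, the pro-group $1+t^n\cO_S[[t]]$ is isomorphic to $W_\infty$ for every $n\ge1$. Indeed, the Artin--Hasse exponential identifies $W_\infty$ with a product of copies of the $p$-typical Witt group $\mathbb{W}$, indexed by the positive integers $i$ prime to $p$ (cf.\ \cite[V, no.~16]{Serre}). The subgroup in question corresponds to $\prod_iV^{r_i}\mathbb{W}$, where $r_i\ge0$ is minimal with $ip^{r_i}\ge n$, and $V^{r_i}\mathbb{W}\cong\mathbb{W}$.

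(iii) Fix $D\in U^{(d)}(S)$ with $d$ large compared with $N$; this is possible for the bases considered below. Put $\cL=\cO(D)$ and let $s$ be its section $1$. The map $s'\mapsto(s'/s)|_{N\fm}$ is an affine linear surjection from $s+{\rm H}^0(\cL(-\fm))$ to $K_N$. Suppose that, over some $S$-scheme, $(s,s')$ and a point $(h,h)$ span a line in $X_d$. Then the object $Q(s'/s)$ is trivial, because Lemma \ref{line}.2 gives
\[
-Q(s'/s)\cong F_d(s,s')\cong F_d(h,h)\cong0.
\]
Constancy can be checked after an \'etale base change, so no section of $C$ is needed here.

\medskip
2. Let $S=\Spec k$. The pairs $(s',h)$ as in (iii) form an open subset of an affine space. It is non-empty, as one sees by taking $s'=s$. Its image is a dense open subset $K^\circ\subset K_N$. Over an infinite extension of $k$, every rational point of $K^\circ$ lifts to a pair $(s',h)$, and every rational point of $K_N$ is a quotient of two points of $K^\circ$. So $Q$ is trivial at all such points.

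Let $\gamma:\bA^1\to K_N$ satisfy $\gamma(0)=1$. Then $\gamma^*Q$ is generically trivial, so it extends to $\bP^1$. By Theorem \ref{main} for $\bP^1$ with modulus $0$, the extension factors through the map $x\mapsto\cO(x)$, which is constant on $\bA^1$. Hence $\gamma^*Q$ is trivial. Apply (i) first with coefficients $K_N$ and then with coefficients $\cG$. For large $M$, the map $\gamma$ factors through a homomorphism $W_M\to K_N$, and the pull back of $Q$ to $W_M$ is trivial as an additive object.

Let $I$ be the ideal of $\fm$. Take a basis $q_1,\dots,q_r$ of $I/I^N$ adapted to the $I$-adic filtration, and put $\gamma_i(x)=1+xq_i$. The map $(x_i)\mapsto\prod\gamma_i(x_i)$ is an isomorphism $\bA^r\cong K_N$. We obtain an exact sequence
\begin{equation}\label{free}
0\to H\to W_M^r\to K_N\to0
\end{equation}
which has a scheme-theoretic section, and such that $Q$ is additively trivial on $W_M^r$. As a scheme, $H$ is a retract of an affine space. So it is smooth, connected and unipotent, and its maximal wound quotient is trivial. Thus $H$ is a successive extension of copies of $\Ga$ \cite[Theorem B.3.4]{CGP}.

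We have $\varinjlim_{N'}\Ext^1(K_{N'},\Ga)=0$. Indeed, this group is computed by regular symmetric cocycles, so we may assume that $k$ is algebraically closed. Then it vanishes by (ii), (i) and ${\rm H}^1(\bA^1,\cO)=0$. By d\'evissage, (\ref{free}) splits after pull back to some $K_{N'}$. Hence $Q$ is additively trivial on $K_{N'}$.

3. We may assume that $S$ is strictly henselian. Then $K_N$ is the product of its parts $K_{N,i}$ supported at the sections $x_i$. By (ii) and (i), it is enough to show that the underlying object of $Q$ on $K_{N,i}$ is trivial.

Choose $h\in{\rm H}^0(\cL(-x_i))$ such that, on the closed fiber, $h/s$ is \'etale at all the $x_j$ and takes distinct values at them. Lift the universal point of $K_{N,i}$ to a section $s'$. Then $h/s'$ and $h/s$ agree on $2x_j$ for every $j$. For $j\ne i$ this holds because $N\ge2$, and for $j=i$ because $h$ vanishes on $x_i$. So every member of the pencils $\langle s,h\rangle$ and $\langle s',h\rangle$ has at most one point on the support of $\fm$. Now apply (iii).
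\end{proof}

\begin{ex}\label{ex}
Let $C=\bP^1$ and $U=\bA^1$. For $\fm=2\infty$ we have $\cP_\fm=\bZ\times\Ga$. Also $Y_1=\bP^1\times\bA^1$ with coordinates $(y,u)$, where $u=x-y$ for $(x,y)\in U\times U$.

1. Take $\fm=2\infty$, $S=\Spec\mathbb{F}_p[\varepsilon]/(\varepsilon^2)$ and $\cG=B\alpha_p$. The cocycle $\varepsilon\cdot((u+v)^p-u^p-v^p)/p$ defines an extension of $\Ga$ by $\alpha_p$ whose underlying torsor is trivial. It does not split, because $\alpha_p(\bA^1_S)=\varepsilon\mathbb{F}_p[u]$ and the Witt cocycle is not a coboundary. So $\Ext^1(\cP_\fm,G)\to{\rm H}^1_{\rm fppf}(U,G)$ need not be injective for a finite flat $G$ over a non-reduced base. In general an $\fm$-structure is additional information on a torsor.

2. Take $\fm=2\infty$ and $\cG=B\Ga$ over a field of characteristic $p$. The polar part of $uy^p$ defines a normalized model of the trivial torsor on $Y_1$. If it came from an extension, we could write $uy^p=c(u,y)+b(u)$ with $c$ a symmetric polynomial cocycle and $b$ a polynomial. Then $uy^p-yu^p=b(u)-b(y)$, which is false. So this model does not satisfy (\ref{S}).

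3. Take $\fm=\infty$ over an imperfect field $k$, and let $\lambda\in k\setminus k^p$. The $\alpha_p$-torsor $z^p=\lambda x^p$ is not constant, so it does not come from $\cP_\fm=\bZ$. But it is trivial over $\bar k$. Thus, in contrast with the finite \'etale case \cite{Gu}, the modulus cannot be read off from geometric fibers.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbes and T. Saito, {\it Ramification and cleanliness}, Tohoku Math. J. 63 (2011).

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, {\it Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Expos\'es XVII and XVIII by P. Deligne, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{BE} S. Bloch and H. Esnault, {\it Gau\ss--Manin determinants for rank $1$ irregular connections on curves}, with an appendix by P. Deligne, Math. Ann. 321 (2001).

\bibitem{CO} B. Cais and S. Otabe, {\it Class field theory for function fields and finite abelian torsors}, arXiv:2507.02483.

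\bibitem{CH} J. Campbell and A. Hayash, {\it Geometric class field theory and Cartier duality}, arXiv:1710.02892.

\bibitem{Ce} K. \v{C}esnavi\v{c}ius, {\it Problems about torsors over regular rings}, arXiv:2201.06424.

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, {\it Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem{CC} C. Contou-Carr\`ere, {\it Jacobiennes g\'en\'eralis\'ees globales relatives}, The Grothendieck Festschrift II, Birkh\"auser, 1990; {\it Jacobienne locale d'une courbe formelle relative}, Rend. Semin. Mat. Univ. Padova 130 (2013).

\bibitem{Fe} D. Ferrand, {\it Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003).

\bibitem{Gu} Q. Guignard, {\it On the ramified class field theory of relative curves}, Algebra Number Theory 13 (2019), arXiv:1804.02243.

\bibitem{HR} J. Hall and D. Rydh, {\it Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019), arXiv:1405.7680.

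\bibitem{RR} G. Ribeiro and Z. Rosengarten, {\it Extensions of abelian schemes and the additive group}, arXiv:2506.17393.

\bibitem{RS} K. R\"ulling and S. Saito, {\it Ramification theory for reciprocity sheaves, III, Abbes--Saito formula}, arXiv:2204.10637.

\bibitem{Sa} T. Saito, {\it Wild ramification and the cotangent bundle}, J. Algebraic Geom. 26 (2017).

\bibitem{Serre} J.-P. Serre, {\it Algebraic groups and class fields}, Graduate Texts in Math. 117, Springer, 1988.

\bibitem{St} The Stacks Project Authors, {\it The Stacks Project}.

\bibitem{Ta} D. Takeuchi, {\it Blow-ups and the class field theory for curves}, arXiv:1804.02136.

\bibitem{Ya} K. Yamashiro, {\it Geometric class field theory and abelianized Nori fundamental gerbes}, arXiv:2612.09908.

\end{thebibliography}

\end{document}
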